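# A short proof of the Ozsváth–Szabó–Thurston theorem on Legendrian grid invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove, over $\mathbb Z$, that the two canonical cycles in the grid complex are invariants of Legendrian knots. Commutation invariance follows from the Cayley–Hamilton identity for a $2\times2$ matrix. Stabilization is the inclusion of a deformation retract. Legendrian isotopies are converted into grid moves by sampling fronts along parallel lines. No pentagons, hexagons or mapping cones are used, and the signs need no separate case analysis.

## 1. Introduction

A grid diagram $G$ of a knot determines an oriented Legendrian knot $\mathcal K(G)$ and a bigraded complex $C(G)=CK^-(G)$ over $\mathbb Z[U_1,\dots,U_n]$. The upper right corners of the squares marked $X$ form a generator $\mathbf x^+$, and their lower left corners form a generator $\mathbf x^-$.

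Put $\mathbf z^+=\mathbf x^+$ and $\mathbf z^-=\pm\mathbf x^-$, with the sign that makes them homologous when every $U_i$ is set to $1$. Lemma 4 shows that exactly one sign does this. It is the sign chosen in [OST, §6], whose condition $[\mathbf z^-]=U^m[\mathbf z^+]$ specializes to ours.

**Theorem** ([OST, Theorem 1.1]).

1. *The chains $\mathbf z^\pm$ are cycles, and*
$$M(\mathbf z^\pm)=2A(\mathbf z^\pm)=\operatorname{tb}(\mathcal K(G))\mp\operatorname{rot}(\mathcal K(G))+1.$$
2. *Suppose $\mathcal K(G)$ and $\mathcal K(G')$ are Legendrian isotopic. Let $U$ act on each complex as any chosen variable. There is a bigraded $\mathbb Z[U]$-linear quasi-isomorphism $\Phi\colon C(G)\to C(G')$ with $\Phi_*[\mathbf z^\pm(G)]=[\mathbf z^\pm(G')]$.*
3. *One can arrange both equalities $\Phi(\mathbf z^\pm(G))=\mathbf z^\pm(G')$ at chain level, unless $\mathbf x^+(G)=\mathbf x^-(G)$ and $\mathbf x^+(G')\ne\mathbf x^-(G')$. In that case one can arrange either equality.*

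The exception in (3) is not mentioned in [OST], but it is necessary, since no map sends one element to two different elements. It does occur. Take $X$'s at $(i,i)$ for $1\le i\le4$ and $O$'s at $(1,4),(2,3),(3,1),(4,2)$. Let $G'$ be obtained by exchanging the first two columns, which is a Legendrian Reidemeister II move. The exception has no effect on the invariants $[\mathbf z^\pm]$.

### Previous proofs

The proof in [OST] reduces Legendrian isotopy to grid moves and follows $\mathbf x^\pm$ through the invariance maps of Manolescu–Ozsváth–Szabó–Thurston [MOST].

The simplest complete treatment I know is in the book of Ozsváth–Stipsicz–Szabó [OSS], especially Chapters 5, 12, 15 and Appendix B. There, commutation maps count pentagons and their homotopies count hexagons. Each identity between them requires an analysis of composite domains. Stabilization is handled by comparison with a mapping cone. These arguments are then revisited to add signs. Later accounts of invariance, such as [WZ], follow the same route.

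### What is new

- **Commutation.** We twist the rectangle count by a rank two local system. Both chain maps and both homotopies, with their signs, are read off from one identity, $D^2=-st$. The maps are the usual pentagon maps up to signs, but no new domains have to be analysed.
- **Stabilization.** The map is $\mathbf x\mapsto\mathbf x\cup\{c\}$. One formula gives a deformation retraction onto its image, for both Legendrian types of stabilization.
- **Gradings.** One bilinear count replaces the eight-case calculation of [OST].
- **Grid moves.** We prove the required half of the grid move theorem ([OST, Proposition 4.4]; see also [MM], [OSS]) by sampling. Reidemeister moves II and III require no checking.

We quote only the facts (F1)–(F3) below, which go into the definition of the complex, and standard facts about fronts and their general position. No invariance theorem for grid homology is assumed.

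Several ingredients are borrowed. The operator $h$ and the subcomplex in §4, and the link between $\mathcal I$ and winding numbers, come from [MOST, OSS]. The divided difference in §4 is in the spirit of "excluding a variable" in [KR]. The unipotent matrices in §5 are modelled on the crossover arrows of [HRW]. Curved grid complexes are also used in [BD], for spatial graphs. The deletion rule in §6 is a generalized destabilization as in [Dy].

## 2. The grid complex

A grid diagram of size $n\ge2$ is an $n\times n$ grid on the torus with one $X$ and one $O$ in each row and column, all in different squares. Draw it in a plane with coordinates $(u,v)$. Joining $X$ to $O$ vertically and $O$ to $X$ horizontally gives an oriented polygon $P$.

Put $x=u+v$ and $z=v-u$. Make the SW and NE corners of $P$ into cusps and round the others. This gives the front of $\mathcal K(G)$ in $(\mathbb R^3,\ker(dz-y\,dx))$. In this front the horizontal edges of $P$ are the overpasses. Recall that
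$$\operatorname{tb}=\text{writhe}-\tfrac12\#\text{cusps},\qquad \operatorname{rot}=\tfrac12(\#\text{down cusps}-\#\text{up cusps}).$$

A *state* consists of $n$ lattice points, one on each horizontal and each vertical circle. A *rectangle* $r\colon\mathbf x\to\mathbf y$ is an embedded rectangle in the torus whose SW and NE corners form $\mathbf x\setminus\mathbf y$, whose other corners form $\mathbf y\setminus\mathbf x$, and whose interior misses $\mathbf x$. The module $C(G)$ is free on the states, and
$$\partial\mathbf x=\sum_{\substack{r\colon\mathbf x\to\mathbf y\\ r\cap\mathbb X=\emptyset}}S(r)\prod_{O_i\in r}U_i\cdot\mathbf y,$$
where $S(r)=\pm1$ is described below.

Let $\mathcal I(B,B')$ count the pairs in $B\times B'$ whose first point is strictly southwest of the second, and extend $\mathcal I$ bilinearly. Working in $[0,n)^2$, put
$$M_{\mathbb O}(\mathbf x)=\mathcal I(\mathbf x-\mathbb O,\mathbf x-\mathbb O)+1,$$
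and define $M_{\mathbb X}$ likewise. Then $M=M_{\mathbb O}$ and $2A=M_{\mathbb O}-M_{\mathbb X}-(n-1)$. Each $U_i$ has $(M,A)$-degree $(-2,-1)$.

**(F1) The reason that $\partial^2=0$** [MOST, §§2, 4]. Fix $\mathbf x$ and consider pairs of rectangles $r\colon\mathbf x\to\mathbf y$, $r'\colon\mathbf y\to\mathbf w$.

- The pairs with $\mathbf w\neq\mathbf x$ are matched in twos. Matched pairs have the same $\mathbf w$, the same 2-chain $r+r'$, and opposite values of $S(r)S(r')$.
- The pairs with $\mathbf w=\mathbf x$ correspond bijectively, via $r+r'$, to the rows and columns. The product $S(r)S(r')$ is $+1$ for a row and $-1$ for a column.

**(F2) Relative gradings** [MOST, §2]. Every rectangle $r\colon\mathbf x\to\mathbf y$ satisfies $M_{\mathbb O}(\mathbf x)-M_{\mathbb O}(\mathbf y)=1-2\#(r\cap\mathbb O)$, and likewise for $\mathbb X$.

These relations determine the gradings up to constants, even if we omit the rectangles containing one given square. Indeed, two states differing by an adjacent transposition are joined by two complementary rectangles in a column, one in each direction.

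**(F3) Signs** [MOST, §4], [Ga]. The sign assignment $S$ is unique up to replacing some states by their negatives. One model is as follows. Number the circles cyclically, so that states become permutations. In the Clifford algebra with anticommuting generators $\gamma_i$ of square $-1$, the elements $\tau_{ij}=(\gamma_i-\gamma_j)/\sqrt2$ generate a double cover of the symmetric group. Choose a lift $\tilde{\mathbf x}$ of each state. If $r\colon\mathbf x\to\mathbf y$ has its left side on circle $i$ and its right side on circle $j$, then $\tilde{\mathbf x}\tau_{ij}=S(r)\tilde{\mathbf y}$.

We use two moves, both on the torus.

- A *commutation* exchanges two adjacent columns whose markings lie in four distinct rows forming two unlinked pairs. Rows are commuted in the same way.
- A *stabilization* subdivides the row and column of an $X$. It replaces that $X$ by a $2\times2$ block with $X$'s at SW and NE and a new $O$ in one of the other two squares. These are the types X:NW and X:SE of [OST].

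Call a quasi-isomorphism $f\colon C(G)\to C(G')$ *good* if:

- it is homogeneous of some bidegree;
- for each $i$ there is a $j$ with $fU_i=U_jf$;
- it takes $[\mathbf x^+(G)]$ to $[\mathbf x^+(G')]$ and $[\mathbf x^-(G)]$ to $[\mathbf x^-(G')]$, each up to sign.

Good maps compose. Changes of sign assignment give good maps, so we may choose $S$ afresh for each move.

## 3. The cycles and their gradings

**Lemma 1.** *Part (1) of the theorem holds.*

*Proof.* Every rectangle out of $\mathbf x^+$ has an $X$ in its NE square, and every rectangle out of $\mathbf x^-$ has an $X$ in its SW square. So both states are cycles.

Suppose $d$ of the $2n$ edges of $P$ point east or south, that is, downward in the front. The two edges at a cusp both point down or both point up, while a rounded corner has one edge of each kind. Hence $\operatorname{rot}=d-n$.

Put $\Delta=\mathbb X-\mathbb O$. Let $\Delta'$ and $P'$ be the translates of $\Delta$ and $P$ by $(-\frac12,\frac12)$. Expand $\mathcal I(\Delta,\Delta')$ by grouping $\Delta$ into columns and $\Delta'$ into rows. A vertical edge of $P$ and a horizontal edge of $P'$ contribute $0$ if they are disjoint. Otherwise they contribute the sign of their crossing, with the horizontal edge on top.

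These crossings are the crossings of $P$ and one negative crossing at each left cusp. Their signed count is $\operatorname{tb}$. On the other hand, the translation adds one pair of sign $-1$ for each row to the count $\mathcal I(\Delta,\Delta)$. Therefore
$$\operatorname{tb}=\mathcal I(\Delta,\Delta')=\mathcal I(\Delta,\Delta)-n.$$

Now $\mathbf x^\pm$ is the translate of $\mathbb X$ by $\pm(\frac12,\frac12)$. This draws $\mathbf x^+$ in $(0,n]^2$, which is harmless. Moving the point of a state on the left edge to the right edge raises the count defining $M_{\mathbb O}$ or $M_{\mathbb X}$ by $1$, and then moving the bottom point to the top lowers it by $1$.

Replacing $\mathbb X$ by $\mathbf x^+$ in $\mathcal I(\Delta,\Delta)$ changes only the term $\mathcal I(\mathbb O,\mathbb X)$, which gains one pair for each edge pointing east or south. Replacing $\mathbb X$ by $\mathbf x^-$ changes only $\mathcal I(\mathbb X,\mathbb O)$, which gains one pair for each remaining edge. So
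$$M(\mathbf x^+)=\operatorname{tb}+n-d+1,\qquad M(\mathbf x^-)=\operatorname{tb}+n-(2n-d)+1.$$
With $\mathbb X$ in place of $\mathbb O$, the same count starts from $0$ and gains $n$ negative pairs. Thus $M_{\mathbb X}(\mathbf x^\pm)=1-n$ and $2A(\mathbf x^\pm)=M(\mathbf x^\pm)$. ∎

## 4. Stabilization

We first show how to eliminate a variable in any grid complex. Fix a marking $O$, with variable $U$. Let $X'$ be the $X$ in its column, and let $U'$ be the variable of the $O$ in the row of $X'$. Define $h$ like $\partial$, but counting the rectangles that contain $X'$ and no other $X$. By (F1),
$$\partial h+h\partial=U'-U.$$

Write $\partial=\partial_0+U\partial_1$, where the matrices $\partial_0,\partial_1$ do not involve $U$. Let $\mathrm{ev}$ substitute $U'$ for $U$ in the coefficients of a chain, and let
$$Q=\frac{1-\mathrm{ev}}{U'-U}.$$
Then $Q\circ(U'-U)=1$ and $UQ-QU=\mathrm{ev}$. The second identity gives $\partial Q-Q\partial=\partial_1\mathrm{ev}$. Hence
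$$\partial(Qh)+(Qh)\partial=1-\pi,\qquad\text{where }\ \pi=-\partial_1\,\mathrm{ev}\,h.\tag{4.1}$$
So $\pi$ is a bigraded chain map homotopic to the identity. It satisfies $\pi U=U'\pi$ and commutes with the other variables.

**Lemma 2.** *If $H$ is a stabilization of $G$, there are good maps in both directions between $C(G)$ and $C(H)$.*

*Proof.* Let $c$ be the centre of the new block. Define $\iota(\mathbf x)=\mathbf x\cup\{c\}$, linearly over the old variables. Then $\iota\,\mathbf x^\pm(G)=\mathbf x^\pm(H)$. In (F3), number the circles through $c$ last and use the same lift for $\mathbf x$ and $\iota\mathbf x$. Apply (4.1) in $H$ to the new $O$.

A rectangle out of $\iota\mathbf x$ either misses the block or has $c$ as its SW or NE corner. Those of the first kind are exactly the rectangles out of $\mathbf x$ that miss the subdivided square, with the same signs and markings. Those of the second kind meet the block in a single square, marked $X$.

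It follows that $\iota$ is an injective chain map, homogeneous by (F2). It also follows that $h\iota\mathbf x$ does not involve $U$, so $Qh\iota=0$. By (4.1), $\pi$ is the identity on $\iota C(G)$.

A rectangle counted by $\partial_1$ contains the new $O$ but neither adjacent $X$. So it has $c$ as its NW or SE corner, and ends at a state containing $c$. Since $\mathrm{ev}$ removes $U$, the image of $\pi$ lies in $\iota C(G)$.

Thus $\pi$ is a deformation retraction onto $\iota C(G)$, and both $\iota$ and $\iota^{-1}\pi$ are good. ∎

## 5. Commutation

**Lemma 3.** *If $G$ and $G'$ differ by a commutation, there are good maps in both directions between $C(G)$ and $C(G')$.*

*Proof.* We treat columns. For rows, reflect the argument in the diagonal; this only changes the sign in (5.1).

Draw both diagrams on one grid, with the same signs. Let $\beta$ be the circle between the two columns. In $G$, let $X_1,O_1$ be the markings of the left column and $X_2,O_2$ those of the right column. Since $n\ge3$, we may exchange the names $G$ and $G'$ if necessary so that $X_2$ is not in the row immediately above $X_1$.

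Project the centres of the four marked squares horizontally to $\beta$. Choose $a,b\in\beta$, off the horizontal circles, so that the upward cyclic order is
$$b,\quad\{X_1,O_1\},\quad a,\quad\{X_2,O_2\}.$$
By our assumption, we can take $a$ outside the rows of $X_1$ and $X_2$.

**A local system.** Give $O_i$ the weight $U_i$ and every $X$ the weight $V$. Work over $\mathbb Z[U_1^{\pm1},\dots,U_n^{\pm1},V^{\pm1},s,t]$. A point moving on $\beta$ carries a vector in the free module with basis $e_1,e_2$. Moving down, the vector is multiplied by
$$\begin{pmatrix}w&0\\0&1\end{pmatrix}\text{ at }X_1,O_1,\quad
\begin{pmatrix}1&0\\0&w\end{pmatrix}\text{ at }X_2,O_2,\quad
\begin{pmatrix}1&0\\t&1\end{pmatrix}\text{ at }a,\quad
\begin{pmatrix}1&s\\0&1\end{pmatrix}\text{ at }b,$$
where $w$ is the weight of the marking. Moving up, it is multiplied by the inverses.

A rectangle $r$ with a side on $\beta$ moves the point of the state on $\beta$ along that side: down a right side, and up a left side. Let $T(r)$ be the resulting matrix, and put $T(r)=1$ for other rectangles. Let $w_0(r)$ be the product of the weights of the markings in $r$, after all four of our markings have been placed in the right column. Summing over all rectangles, including those containing $X$'s, define
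$$D(\mathbf x\otimes e)=\sum_{r\colon\mathbf x\to\mathbf y}S(r)\,w_0(r)\;\mathbf y\otimes T(r)e.$$

**Its square.** For a composable pair $r,r'$ starting at $\mathbf x$, the 2-chain $r+r'$ determines $w_0(r)w_0(r')$. Its boundary determines the path travelled on $\beta$ up to homotopy, and hence determines $T(r')T(r)$. By (F1), only rows and columns contribute to $D^2$.

The rows contribute $V\sum_i U_i$. The columns not adjacent to $\beta$ contribute $-V\sum_{i\ge3}U_i$. Let $\Theta$ be the downward monodromy around $\beta$, based at $\mathbf x\cap\beta$. It is conjugate to
$$\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}VU_1&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}1&0\\0&VU_2\end{pmatrix},$$
so $\det\Theta=V^2U_1U_2$ and $\operatorname{tr}\Theta=VU_1+VU_2+st$. The left column contributes $-\Theta$, and the right column contributes $-(\det\Theta)\Theta^{-1}$. By Cayley–Hamilton, these add up to $-\operatorname{tr}\Theta$. Therefore
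$$D^2=-st.\tag{5.1}$$

**The maps.** When the point moves up past a marking, the factor $w$ in $w_0(r)$ clears the denominator of the inverse matrix. The combined factor is $\operatorname{diag}(1,w)$ at $X_1,O_1$ and $\operatorname{diag}(w,1)$ at $X_2,O_2$. So $D$ has polynomial entries. At $s=t=0$, the two diagonal entries of $w_0(r)T(r)$ are the weights of $r$ in $G$ and in $G'$.

A side of a rectangle passes each of $a,b$ at most once. Setting $V=0$ therefore gives
$$D=\begin{pmatrix}\partial+st\,k&s\,g\\ t\,f&\partial'+st\,k'\end{pmatrix},$$
where $\partial,\partial'$ are the differentials of $C(G),C(G')$, and $f,g,k,k'$ do not involve $s,t$. The coefficients of $t$, $s$ and $st$ in (5.1) say
$$f\partial+\partial'f=0,\qquad g\partial'+\partial g=0,$$
$$-gf=1+\partial k+k\partial,\qquad -fg=1+\partial'k'+k'\partial'.$$
Let $\varepsilon$ multiply each state by its sign as a permutation. It anticommutes with every operator that counts rectangles. So $f\varepsilon$ and $-\varepsilon g$ are homotopy inverse chain maps.

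**The canonical cycles.** Every rectangle out of $\mathbf x^+(G)$ has an $X$ in its NE square. It can contribute at $V=0$ only if this marking is $X_1$ or $X_2$ and the rectangle has a side on $\beta$.

- If the marking is $X_1$, the first factor applied is $\operatorname{diag}(V,1)$, which kills $e_1$.
- If it is $X_2$, the rectangle lies in the right column. It runs from the top of the row of $X_1$ to the top of the row of $X_2$, and ends at $\mathbf x^+(G')$. It passes $a$. The markings before $a$ fix $e_1$, and those after $a$ fix $e_2$.

Thus $f\,\mathbf x^+(G)=\pm\mathbf x^+(G')$. Rotating the argument by $180^\circ$ gives $f\,\mathbf x^-(G)=\pm\mathbf x^-(G')$, from the rectangle in the left column between the bottoms of the same two rows. The homotopy inverse then also preserves both classes up to sign.

**Homogeneity.** Use the bigrading $(M_{\mathbb O},M_{\mathbb X})$, with $\deg U_i=(-2,0)$ and $\deg V=(0,-2)$. At $s=t=0$, transport from $a$ to $\mathbf y\cap\beta$ is a matrix $\operatorname{diag}(\mu_1,\mu_2)$. Put $\phi(\mathbf y)=\deg(\mu_1/\mu_2)$. This is independent of the path, because $\deg VU_1=\deg VU_2$.

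Suppose $r\colon\mathbf x\to\mathbf y$ has weight of degree $m$ in $G$. Its weight in $G'$ has degree $m+\phi(\mathbf x)-\phi(\mathbf y)$. By (F2), $\deg_{G'}=\deg_G+\phi+\text{constant}$. The coefficient that $r$ contributes to $f$, if nonzero, has degree $m-\phi(\mathbf y)$. So $f$ is homogeneous. The same argument with $b$ applies to $g$. ∎

The same construction settles the sign of $\mathbf z^-$. Let $\overline C(G)$ be obtained from $C(G)$ by setting every $U_i=1$.

**Lemma 4.** *In $H_*(\overline C(G))$, the class $[\mathbf x^+]$ has infinite order and $[\mathbf x^-]=\pm[\mathbf x^+]$.*

*Proof.* When every $U_i=1$, the $O$'s play no role in the complex or in the construction of $f$ and $g$. For $n\ge3$, that construction therefore applies to the exchange of any two adjacent columns. So we may sort the columns until the $X$'s lie on the diagonal. For $n=2$ they already lie on a diagonal of the torus.

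Now $\mathbf x^+=\mathbf x^-=\{(i,i)\}$. The rectangles into this state come in pairs $[i,j]\times[j,i]$ and $[j,i]\times[i,j]$, where the intervals are cyclic. The two have the same initial state and contain no $X$. Their signs are opposite because $\tau_{ji}=-\tau_{ij}$. So $\mathbf x^+$ has coefficient zero in every boundary. ∎

## 6. From isotopies to grid moves

Call two grid diagrams *equivalent* if they are related by commutations, stabilizations and their inverses.

**Proposition 5.** *If $\mathcal K(G)$ and $\mathcal K(G')$ are Legendrian isotopic, then $G$ and $G'$ are equivalent.*

### Words

List the $u$-coordinates of the vertical edges of $P$ and the $v$-coordinates of its horizontal edges, in order along the knot. This encodes $G$ as a cyclic word $u_1,v_1,\dots,u_n,v_n$. Only the order of the $u$'s and the order of the $v$'s matter, so we allow real entries.

We also allow some ties. A word is *valid* if, whenever two entries of the same kind are equal, their neighbours are four distinct numbers forming two unlinked pairs on $\mathbb R\cup\{\infty\}$. Validity is an open condition, and the different ways of breaking ties differ by commutations. Hence a valid word determines an equivalence class, and **this class is constant along any path of valid words**.

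**Deletion rule.** *Suppose a word without ties contains $a,p,q,p',b$, and no entry of the same kind as $p$ has its value between $p$ and $p'$. Suppose $a,q,b$ are distinct, in positive cyclic order if $p<p'$ and in negative cyclic order if $p>p'$. Then deleting $q,p'$ gives an equivalent diagram.*

Indeed, the row or column $q$ has its markings in adjacent squares. So it commutes with every parallel row or column other than $a$ and $b$. The $X$'s on $p,p'$ lie either on $a,q$ or on $q,b$. Without passing $a$ or $b$, slide $q$ next to $a$ in the first case and next to $b$ in the second. The order hypothesis puts the two $X$'s at SW and NE in a $2\times2$ block. This is a stabilization of the shorter word, as required.

The hypothesis is preserved by reversing the word and by negating all entries. Call a deletion *monotone* if $a<q<b$ and $p<p'$, or if all these inequalities are reversed. We break any ties before applying the rule.

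### Sampling a front

Consider fronts of Legendrian knots with $|y|<1$ and finitely many cusps. A *branch* is a closed arc between consecutive cusps. Along a branch, both $u=(x-z)/2$ and $v=(x+z)/2$ increase strictly with $x$.

A *ruler* is a family of lines $x=x_k$, where $x_0<\dots<x_{2m}$ and $[x_0,x_{2m}]$ is the $x$-range of the front, such that:

- **(R1)** every cusp lies on an even-numbered line;
- **(R2)** two distinct branches have at most one common point in each closed strip between consecutive lines.

Condition (R2) holds whenever the strips are narrow enough, uniformly in a compact family of knots. To see this, note that the knots are embedded and their $(x,y)$-projections are immersions. So there is $\delta>0$ such that distinct points of one knot with equal $(x,y)$ differ by more than $\delta$ in $z$. If two branches met twice in a strip of width less than $\delta/2$, Rolle's theorem would give such a pair of points differing by less than $\delta$.

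Given a ruler, travel along the knot, **recording $u$ at each even line and $v$ at each odd line**. This gives a cyclic word. We prove Proposition 5 in four steps.

**Step 1. The word is valid.** The two neighbours of an entry are distinct, by monotonicity at an interior point of a branch and by (R2) at a cusp. By monotonicity, the polygon edge given by an entry from line $k$ lies in $x_{k-1}<x<x_{k+1}$. So equal entries of the same kind from different lines give disjoint edges, and their neighbours are unlinked.

Equal entries from the same line come from two points of the knot over one point $(u,v)$. These points have different slopes $y$. By (R2), on either adjacent line, a branch leaving with the larger slope has moved farther in $v$, and less far in $u$, than a branch leaving with the smaller slope. Hence some interval around $v$ (for an even line) or $u$ (for an odd line) contains one pair of neighbours and misses the other. The pairs are again unlinked.

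**Step 2. Its class does not depend on the ruler.** First insert two new lines in a strip. Move the odd line bounding the strip slightly, so that its entries are tied with no others, and put the new lines very close to it. Each entry from that line becomes three entries, and a monotone deletion undoes the change. By Step 1, the new lines may then slide anywhere in the strip without changing the class.

Given two rulers, move their odd lines slightly so that no line is odd in one and even in the other. Take their union and add lines to restore the alternation of even and odd. The result is obtained from either ruler by inserting pairs of lines. Thus a front $F$ has a well-defined class $[F]$.

**Step 3. The class is constant under isotopy.** We use the general position statement behind the Legendrian Reidemeister theorem [Sw], [Et, §2]. A generic Legendrian isotopy stays in $\mathbb R^3$. Its fronts are immersed away from finitely many ordinary cusps with distinct $x$-coordinates, except at finitely many times. At each exceptional time, either two cusps have the same $x$-coordinate, or two cusps are born or die at a swallowtail (Reidemeister move I). At that time there is no other coincidence among the $x$-coordinates of singular points and double points.

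By shrinking $(y,z)$ during the isotopy, we keep $|y|<1$. Near a nonexceptional time, a ruler with narrow strips can move continuously with the cusps. So $[F]$ is constant there by Step 1. This covers Reidemeister moves II and III.

At an exceptional time, take a ruler with narrow strips that avoids the double points and has an even line $L$ through the two cusps or the swallowtail. Shrinking $(y,z)$ preserves rulers, and hence classes. So, by a generic shrinking, we may assume that the sampled points have distinct $u$-coordinates and distinct $v$-coordinates.

At nearby times, replace $L$ by three nearby lines, with the outer two through the cusps concerned, if these are present. We show that the new word reduces to the word at the exceptional time. Consider an entry from $L$, with neighbours $a,b$. It is replaced by entries $p_i$ close to the $u$-coordinate of its point and entries $q_i$ close to the $v$-coordinate. No other entries of the same kinds are near those values. For a regular point, one monotone deletion suffices. There are two other cases.

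*A cusp.* It gives either one entry, or the five inner entries of
$$a,\ p_0,q_0,p_1,q_1,p_2,\ b.$$
By the symmetries of the deletion rule, assume it is a right cusp traversed upward. On a line of the ruler, a higher point has larger $v$ and smaller $u$. Hence
$$p_2<p_0<p_1,\qquad a<b<q_0<q_1.$$
Delete $p_1,q_1$, and then $q_0,p_2$.

*A swallowtail.* When the cusps are present, it gives
$$a,\ p_0,q_0,p_1,q_1,p_2,q_2,p_3,\ b.$$
By the same symmetries, assume the strand runs to the right and the middle branch is on top. Then
$$p_2<p_0<p_1<p_3,\qquad a<q_0,q_2<q_1<b.$$
Delete $q_0,p_1$, then $q_1,p_2$, and then $q_2,p_3$.

In each case $a,p_0,b$ remains. So $[F]$ is constant throughout the isotopy.

**Step 4. Every $G$ represents the class of a front for $\mathcal K(G)$.** Place its columns and rows at real positions for which all the sums $u_i+v_j$ are distinct. Choose lines spanning the $x$-range of $P$ so that every corner lies on an even line, no other point $(u_i,v_j)$ lies on a line, and each closed strip contains at most one point $(u_i,v_j)$.

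Shrink $z$ very slightly and smooth the corners, keeping the cusps on their lines. This gives a front $F$ for $\mathcal K(G)$ with $|y|<1$, and the lines form a ruler for it.

The $u$-entries recorded along a vertical edge of $P$ form a monotone cluster near the position of that column, and no other $u$-entry is nearby. The same holds for the $v$-entries along a horizontal edge. Monotone deletions collapse each cluster to one entry and leave the word of $G$.

Steps 3 and 4 prove Proposition 5. ∎

## 7. Proof of the theorem

Part (1) is Lemma 1.

For (2), Proposition 5 and Lemmas 2 and 3 give a good map $\Phi\colon C(G)\to C(G')$. It carries the action of the chosen variable of $G$ to that of some variable of $G'$. Each map $\pi$ from (4.1) induces the identity on homology and replaces one variable by the preceding one along the knot. After composing with such maps on $C(G')$, we may assume that $\Phi$ is $\mathbb Z[U]$-linear for the chosen variables.

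Negating $\Phi$ if necessary, we have
$$\Phi_*[\mathbf z^+(G)]=[\mathbf z^+(G')],\qquad \Phi_*[\mathbf z^-(G)]=\eta\,[\mathbf z^-(G')],\qquad\eta=\pm1.$$
A good map descends to $\overline C$. There $[\mathbf z^+]=[\mathbf z^-]$ has infinite order by Lemma 4, so $\eta=1$. Lemma 4 also shows that $[\mathbf z^+(G)]$ and $[\mathbf z^+(G')]$ are nonzero. They have the same bigrading by (1), so the homogeneous map $\Phi$ has bidegree zero.

For (3), choose homogeneous chains $w^\pm$ with $\partial w^\pm=\Phi\,\mathbf z^\pm(G)-\mathbf z^\pm(G')$. The complex $C(G)$ is free over $\mathbb Z[U]$, with basis the states multiplied by monomials in the other variables. If $\mathbf x^+(G)\ne\mathbf x^-(G)$, define a $\mathbb Z[U]$-linear map $K$ by $K\mathbf z^\pm(G)=w^\pm$ and $K=0$ on the other basis elements. Then $\Phi-\partial K-K\partial$ satisfies both equalities at chain level.

If $\mathbf x^+(G)=\mathbf x^-(G)$, the same correction achieves either equality. If also $\mathbf x^+(G')=\mathbf x^-(G')$, then $\mathbf z^+=\mathbf z^-$ in both complexes, and the two equalities coincide. ∎

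## References

[BD] W. Ballinger and G. Dunkerley, *Twisting and foam inequalities for the upsilon invariant*, arXiv:2611.23521.

[Dy] I. Dynnikov, *Arc-presentations of links: monotonic simplification*, Fund. Math. 190 (2006), 29–76.

[Et] J. Etnyre, *Legendrian and transversal knots*, in Handbook of Knot Theory, Elsevier, 2005, 105–185.

[Ga] É. Gallais, *Sign refinement for combinatorial link Floer homology*, Algebr. Geom. Topol. 8 (2008); arXiv:0706.0089.

[HRW] J. Hanselman, J. Rasmussen and L. Watson, *Bordered Floer homology for manifolds with torus boundary via immersed curves*, J. Amer. Math. Soc. 37 (2024).

[KR] M. Khovanov and L. Rozansky, *Matrix factorizations and link homology*, Fund. Math. 199 (2008), 1–91.

[MM] H. Matsuda and W. Menasco, *On rectangular diagrams, Legendrian knots and transverse knots*, arXiv:0708.2406.

[MOST] C. Manolescu, P. Ozsváth, Z. Szabó and D. Thurston, *On combinatorial link Floer homology*, Geom. Topol. 11 (2007), 2339–2412; arXiv:math/0610559.

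[OSS] P. Ozsváth, A. Stipsicz and Z. Szabó, *Grid Homology for Knots and Links*, Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.

[OST] P. Ozsváth, Z. Szabó and D. Thurston, *Legendrian knots, transverse knots and combinatorial Floer homology*, Geom. Topol. 12 (2008), 941–980; arXiv:math/0611841.

[Sw] J. Świątkowski, *On the isotopy of Legendrian knots*, Ann. Global Anal. Geom. 10 (1992), 195–207.

[WZ] C.-M. M. Wong and S. Zampa, *Lecture notes on Heegaard Floer homology*, arXiv:2402.07558.
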